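\documentclass[12pt]{amsart}
\usepackage[textwidth=16cm, textheight=22cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathbb{R}_{\max}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\MPG}{\operatorname{MPG}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}
\title{A perturbation argument for the two-sided max-plus eigenproblem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaubert and Sergeev proved that the set of $\lambda$ for which the max-plus
system $A\otimes x=\lambda\otimes B\otimes x$ has a nontrivial solution can be
found in pseudo-polynomial time, by solving mean-payoff games. We give a short
elementary proof. Either an eigenvector can be moved so as to follow a small
change of $\lambda$, or a cycle of terms attaining the maxima forces $\lambda$ to
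be a fraction with small numerator and denominator. The same alternative
reconstructs the spectral function. All complexity bounds of the original
theorems are matched or improved.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and earlier results}

Let $\RR=\R\cup\{-\infty\}$ be the max-plus semiring, in which $\max$ plays the
part of addition and $+$ that of multiplication. Given
$A,B\in\RR^{m\times n}$, the two-sided eigenproblem asks for a scalar $\lambda$
and a vector $x\in\RR^n$, not identically $-\infty$, such that
\begin{equation}
\label{eig}
\max_j\,(a_{ij}+x_j)=\lambda+\max_j\,(b_{ij}+x_j),\qquad i=1,\ldots,m.
\end{equation}
Such $\lambda$ are the \emph{eigenvalues} of the pair, and they form its
\emph{spectrum}. In the language of discrete event systems~\cite{BCOQ}, one feeds
two systems with the same input and wants the two output schedules to differ only
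by a time shift.

Special cases were solved by Binding and Volkmer~\cite{BV}, by Cuninghame-Green
and Butkovi\v{c}~\cite{CGB}, and later by Butkovi\v{c} and Jones~\cite{BJ}. The
polyhedral description of solution sets due to De Schutter and De Moor~\cite{SM}
implies that the spectrum is a finite union of intervals, and Sergeev~\cite{Ser}
showed that every finite union of compact intervals occurs.

The general problem was solved by Gaubert and Sergeev~\cite{GS}. They introduced
a \emph{spectral function} $s(\lambda)$, which vanishes exactly on the spectrum
and can be evaluated by solving a mean-payoff game. For integer data they proved
that both $s$ and its zero set can be recovered from pseudo-polynomially many
such games~\cite[Theorems 7 and 8]{GS}. Their proof uses the nonlinear
Collatz--Wielandt formulae to write $s$ as a lower envelope of maximum cycle
means. It then shortens the cycles by a splitting argument and, in order to
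reconstruct $s$, studies its asymptotics with the help of a second, Boolean,
eigenproblem. Gaubert, Katz and Sergeev~\cite{GKS} treat another parametric game
along similar lines. We know of no other proof of these two theorems.

\subsection{Contents of this note}

We deduce both theorems from one observation, Lemma~\ref{l:move}, about a single
vector $x$. Record the terms that attain the maxima in~\eqref{eig} as the edges
of a bipartite graph. Moving $x$ so that these terms stay maximal is a linear
problem on this graph, and the only obstruction to solving it is a cycle. Summing
along that cycle gives a linear equation for $\lambda$ with small integer
coefficients. An eigenvalue at the end of a spectral interval cannot be moved in
both directions, so it satisfies such an equation. This gives a short list of
possible ends, and it remains to test them and the gaps between them. No
Perron--Frobenius theory, envelope representation or asymptotic analysis is
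involved.

The spectral function, its game, and the plan of testing a list of fractions and
their mediants all come from~\cite{GS}. What we replace is the proof that a short
list suffices. Our graph is a two-matrix version of the saturation graph of
max-plus spectral theory~\cite{BCOQ} and of the types of Develin and
Sturmfels~\cite{DS}. The alternative between a potential and a cycle is
classical in network theory~\cite{Roc}. We quote only two results, both about the
oracle: positional determinacy of mean-payoff games~\cite{EM} and their
pseudo-polynomial solvability~\cite{ZP}.

Section~\ref{s:systems} describes the oracle and proves the perturbation lemma.
Section~\ref{s:spectrum} computes the spectrum (Theorem~\ref{t:spec}) and the
spectral function (Theorem~\ref{t:func}), and ends by comparing the bounds with
those of~\cite{GS} case by case.

\subsection{Notation and conventions}

We write $(Ax)_i=\max_j(a_{ij}+x_j)$. All other operations have their usual
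meaning, and a scalar is added to a vector or a matrix entrywise. The
\emph{support} of a vector is the set of its finite coordinates, and the vector is
\emph{nontrivial} if this set is nonempty. Throughout, the finite entries of $A$
and $B$ are integers of modulus at most $M$, where $M\geq1$ is an integer, and
\[
\nu:=\min(m,n).
\]

The value $-\infty$ is an eigenvalue exactly when $A$ has a $-\infty$ column, so we
let $\spec(A,B)$ denote the set of real eigenvalues. As in~\cite{GS}, we assume
that \emph{neither matrix has a $-\infty$ row, and they have no common $-\infty$
column}. This loses nothing. If row $i$ of one matrix is $-\infty$, then
$x_j=-\infty$ whenever $a_{ij}$ or $b_{ij}$ is finite, so we delete these columns
and row $i$, and repeat. If no column survives, then $\spec(A,B)$ is empty. If a
column without finite entries in either matrix survives, then $\spec(A,B)=\R$.

\section{Two-sided systems and their perturbations}
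\label{s:systems}

\subsection{Inequalities and mean-payoff games}

Let $U,V\in\RR^{r\times n}$, where $U$ has no $-\infty$ column and $V$ has no
$-\infty$ row. A round of the associated game starts at a column $j$. Player Min
picks a row $i$ with $u_{ij}$ finite, then player Max picks a column $k$ with
$v_{ik}$ finite and receives $v_{ik}-u_{ij}$. The next round starts at $k$. The
payoff is the long-run average payment per round. By Ehrenfeucht and
Mycielski~\cite{EM}, the game has a value from each initial column, and both
players have optimal positional strategies. Let $\rho(U,V)$ be the greatest of
these values.

A call to the \emph{oracle} returns $\rho(U,V)$. Its worst-case cost, when the
finite entries (the \emph{weights}) are integers of modulus at most $K$, is
denoted by $\MPG(r,n,K)$. By Zwick and Paterson~\cite{ZP}, we may take
$\MPG(r,n,K)=O((r+n)^3rnK)$. Any faster solver can be substituted, for example
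the strongly polynomial ones in the recent preprint~\cite{Com}.

The next fact is due to Akian, Gaubert and Guterman~\cite{AGG}. We include a
direct proof.

\begin{lemma}
\label{l:game}
For real $t$, the system $t+Ux\leq Vx$ has a nontrivial solution if and only if
$t\leq\rho(U,V)$.
\end{lemma}

\begin{proof}
Given a solution $x$, start in its support, and let Max answer each row $i$ by a
column $k$ attaining the maximum in $(Vx)_i$. In each round
$t+u_{ij}+x_j\leq v_{ik}+x_k$. Hence the play stays in the support, and the
payment is at least $t+x_j-x_k$. Summing over the rounds gives $\rho(U,V)\geq t$.

Conversely, fix an initial column of value at least $t$ and an optimal positional
strategy of Max. Let $J$ be the set of columns that Min can then reach, and
subtract $t$ from the payment of every round. No cycle in $J$ has negative total,
since otherwise Min would go there and repeat it forever. So for $j\in J$ the
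least total $x_j$ of a finite, possibly empty, sequence of rounds from $j$ is
finite. Put $x_j=-\infty$ off $J$. If $j\in J$, $u_{ij}$ is finite and Max answers
$i$ by $k$, then $x_j\leq v_{ik}-u_{ij}-t+x_k$. Thus $t+Ux\leq Vx$.
\end{proof}

\subsection{Moving a vector}

The following lemma says that the differences between the two sides of a system
can be moved in a prescribed direction $e$, unless they satisfy a small integer
relation that this move would break.

\begin{lemma}
\label{l:move}
Let $x\in\RR^n$, and let $I$ be a set of rows on which $Ax$ and $Bx$ are finite.
Put $w_i=(Ax)_i-(Bx)_i$ for $i\in I$, and let $e\in\R^I$. Then at least one of the
following holds.
\begin{itemize}
\item[1.] There is $\xi\in\R^n$ such that, for all real $\varepsilon$ close to $0$,
\[
(A(x+\varepsilon\xi))_i-(B(x+\varepsilon\xi))_i=w_i+\varepsilon e_i,\qquad i\in I.
\]
\item[2.] There is $\gamma\in\{-1,0,1\}^I$, with at most $\nu$ nonzero entries,
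such that $\sum_i\gamma_ie_i\neq0$ and $\sum_i\gamma_iw_i$ is an integer of modulus
at most $2M\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $y=Ax$. Join a row $i\in I$ to a column $j$ by an $A$-edge if $a_{ij}+x_j$
attains the maximum in $(Ax)_i$, and by a $B$-edge if $b_{ij}+x_j$ attains the
maximum in $(Bx)_i$. Thus
\begin{equation}
\label{tight}
y_i-x_j=
\begin{cases}
a_{ij}&\text{on an $A$-edge},\\
b_{ij}+w_i&\text{on a $B$-edge}.
\end{cases}
\end{equation}
Consider the linear system in real unknowns $\eta_i,\xi_j$, with one equation for
each edge:
\begin{equation}
\label{linear}
\eta_i-\xi_j=
\begin{cases}
0&\text{on an $A$-edge},\\
e_i&\text{on a $B$-edge}.
\end{cases}
\end{equation}

Suppose that it has a solution, and replace $x$ by $x+\varepsilon\xi$. All maximal
terms of $(Ax)_i$ change by $\varepsilon\eta_i$, and all maximal terms of $(Bx)_i$
change by $\varepsilon(\eta_i-e_i)$. For small $|\varepsilon|$ the other terms
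remain below them. This is case~1.

Suppose that it has none. Solve the equations of a spanning forest. Some other
edge is violated, and it closes an elementary cycle (possibly two parallel edges)
along which the alternating sum of the right-hand sides of~\eqref{linear} is
nonzero. The two edges of the cycle at a row have opposite signs, so this sum is
$\sum_i\gamma_ie_i$, where $\gamma_i\in\{-1,0,1\}$ and $\gamma_i=0$ off the cycle.
The cycle visits equally many rows and columns, hence it has at most $\nu$ rows
and at most $2\nu$ edges. Now take the same alternating sum in~\eqref{tight}. The
left-hand sides cancel, so $\sum_i\gamma_iw_i$ is a signed sum of at most $2\nu$
finite entries of $A$ and $B$. This is case~2.
\end{proof}

\section{Finding the spectrum and the spectral function}
\label{s:spectrum}

\subsection{The spectral function and its evaluation}

For $\lambda\in\R$, let $s(\lambda)$ be the greatest $t$ such that
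\begin{equation}
\label{sdef}
t+Ax\leq\lambda+Bx,\qquad t+\lambda+Bx\leq Ax
\end{equation}
has a nontrivial solution. By Lemma~\ref{l:game}, this greatest $t$ exists and
\begin{equation}
\label{sgame}
s(\lambda)=\rho\left(
\begin{pmatrix}A\\ \lambda+B\end{pmatrix},
\begin{pmatrix}\lambda+B\\ A\end{pmatrix}\right).
\end{equation}
So $s$ is the spectral function of~\cite[Subsection 3.4]{GS}. Multiplying all
weights by $q>0$ multiplies the value by $q$. Hence, for integers $p$ and $q\geq1$,
\begin{equation}
\label{cost}
\text{$s(p/q)$ is given by one call of cost $\MPG(2m,n,qM+|p|)$.}
\end{equation}

For nontrivial $x$, system~\eqref{sdef} says that $Ax$ and $Bx$ have the same
support, and that
\begin{equation}
\label{cheb}
|(Ax)_i-(Bx)_i-\lambda|\leq-t
\end{equation}
on this support. The support is nonempty because there is no common $-\infty$
column. Therefore $-s(\lambda)\geq0$ is the least Chebyshev distance between $Ax$
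and $\lambda+Bx$, and $\spec(A,B)$ is the zero set of $s$. By~\eqref{cheb} and the
triangle inequality, $s$ is $1$-Lipschitz. In particular, $\spec(A,B)$ is closed.

\subsection{Reconstruction of the spectrum}

\begin{proposition}
\label{p:ends}
Every boundary point of $\spec(A,B)$ in $\R$ belongs to
\[
F:=\{p/q\mid p,q\in\mathbb{Z},\ 1\leq q\leq\nu,\ |p|\leq2M\nu\}.
\]
\end{proposition}

\begin{proof}
A boundary point $\lambda$ is an eigenvalue. Apply Lemma~\ref{l:move} to an
eigenvector $x$, taking for $I$ the support of $Ax$, so that $w_i=\lambda$, and
taking $e_i=1$. In case~1, $x+\varepsilon\xi$ is an eigenvector for
$\lambda+\varepsilon$, since the rows outside $I$ remain $-\infty$ on both sides.
Then $\lambda$ would be an interior point. So case~2 holds: $q=\sum_i\gamma_i$
satisfies $1\leq|q|\leq\nu$, and $q\lambda$ is an integer of modulus at most $2M\nu$.
\end{proof}

When neither matrix has a $-\infty$ column, we also use the following interval
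from~\cite{GS}, in which $0$ is the vector of zeros:
\[
L:=\Bigl[-\max_j\min_{i\colon a_{ij}\in\R}\bigl((B0)_i-a_{ij}\bigr),\
\max_j\min_{i\colon b_{ij}\in\R}\bigl((A0)_i-b_{ij}\bigr)\Bigr].
\]
Its length is denoted by $|L|$, with $|\emptyset|=0$.

\begin{theorem}
\label{t:spec}
The set $\spec(A,B)$ is a finite union of closed intervals, possibly unbounded or
reduced to points.
\begin{itemize}
\item[1.] It can be computed by $O(M\nu^2)$ oracle calls, each of cost
$\MPG(2m,n,6M\nu)$, and hence in pseudo-polynomial time.
\item[2.] If neither matrix has a $-\infty$ column, then $O((|L|+1)\nu^2)$ of these
calls suffice.
\end{itemize}
The calls are used only to decide whether the value is nonnegative.
\end{theorem}

\begin{proof}
1: The set $F$ has at most $\nu(4M\nu+1)$ points. Each open interval into which it
cuts $\R$ is free of boundary points, so it lies in the spectrum or is disjoint
from it. It is therefore enough to test $s(\lambda)\geq0$ at the points of $F$ and
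at one point of each such interval. Between neighbours $p_1/q_1$ and $p_2/q_2$ take
$(p_1+p_2)/(q_1+q_2)$, and in the two unbounded intervals take $\pm(2M\nu+1)$. All
tested fractions have $q\leq2\nu$ and $|p|\leq4M\nu$, so~\eqref{cost} gives the
stated cost.

2: Shift an eigenvector so that its greatest coordinate is $x_j=0$. Then
$\lambda+b_{ij}\leq(Ax)_i\leq(A0)_i$ and $a_{ij}\leq\lambda+(Bx)_i\leq\lambda+(B0)_i$
for all $i$, whence $\lambda\in L$. So only the points of $F\cap L$ and the
intervals between them need a test, and there are at most $(|L|+1)\nu^2$ such
points.
\end{proof}

\subsection{Reconstruction of the spectral function}

Outside the spectrum we apply the lemma to a best approximate solution.

\begin{proposition}
\label{p:lines}
If $s(\lambda)<0$, then $k\lambda+l\,s(\lambda)=c$ for some integers $k,l,c$ with
$|k|\leq\nu$, $1\leq|l|\leq\nu$, $|c|\leq2M\nu$ and $k\equiv l\pmod 2$.
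\end{proposition}

\begin{proof}
Let $x$ be a nontrivial solution of~\eqref{sdef} with $t=s(\lambda)$, and let $I$
consist of the rows where~\eqref{cheb} is an equality. On $I$ we have
$w_i=\lambda+e_it$ with $e_i=\pm1$. Apply Lemma~\ref{l:move} to this $e$. In case~1,
for small $\varepsilon>0$ the vector $x+\varepsilon\xi$ makes~\eqref{cheb} strict on
$I$, because $|w_i+\varepsilon e_i-\lambda|=-t-\varepsilon$. On the other rows of
the support it stays strict by continuity. This contradicts the maximality of
$t$. So case~2 holds, and we take $k=\sum_i\gamma_i$, $l=\sum_i\gamma_ie_i$ and
$c=\sum_i\gamma_iw_i$.
\end{proof}

\begin{theorem}
\label{t:func}
The function $s$ has finitely many affine pieces. They can all be computed by
$O(M\nu^4)$ oracle calls, each of cost $\MPG(2m,n,6M\nu^2)$, and hence in
pseudo-polynomial time.
\end{theorem}

\begin{proof}
The graph of $s$ is covered by finitely many non-vertical lines $k\lambda+lt=c$,
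namely those of Proposition~\ref{p:lines} and the line $t=0$, for which we take
$(k,l,c)=(0,1,0)$. Two distinct lines can meet only at
\begin{equation}
\label{cross}
\lambda=\frac{c_1l_2-c_2l_1}{k_1l_2-k_2l_1}.
\end{equation}
This is one of the $O(M\nu^4)$ fractions $p/q$ with $1\leq q\leq2\nu^2$ and
$|p|\leq4M\nu^2$. Over each open interval into which these fractions cut $\R$ the
lines are disjoint, so the continuous function $s$ follows just one of them.
Thus $s$ is obtained by linear interpolation and extrapolation from its values at
these fractions and at $\pm(4M\nu^2+1)$. Now use~\eqref{cost}.
\end{proof}

\subsection{Sharper constants and an example}

The bounds of~\cite{GS} for $s$ involve the least and the greatest difference
$a_{ij}-b_{ik}$ between finite entries in the same row. Denote them by
$\underline{C}$ and $\overline{C}$, and put $W=\overline{C}-\underline{C}$. Two
changes of variables put Theorem~\ref{t:func} in these terms and lower its
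constant.

\begin{proposition}
\label{p:const}
In Theorem~\ref{t:func}, $O((W+1)\nu^4)$ calls of cost $\MPG(2m,n,3M\nu^2)$ suffice.
\end{proposition}

\begin{proof}
If $W<M$, replace $B$ by $\underline{C}+B$, which only translates $\lambda$. The
differences $a_{ij}-b_{ik}$ now lie in $[0,W]$. Next subtract the least finite
entry of row $i$ of $B$ from row $i$ of both matrices, for each $i$. This does not
change $s$, and it puts all finite entries in $[0,W]$. So we may assume
$M\leq\max(W,1)$, which gives the number of calls.

For two lines of Proposition~\ref{p:lines}, the denominator in~\eqref{cross} is
even, and such a line meets $t=0$ at $2c/(2k)$ if $k\neq0$. Hence it is enough to
evaluate $s$ at the points $\lambda=p/(2q)$ with $1\leq q\leq\nu^2$ and
$|p|\leq4M\nu^2+1$. Write $p=p_1+p_2+p_3+p_4$ with integers $|p_h|\leq M\nu^2+1$, and
put
\[
U=\begin{pmatrix}qA-p_1\\ qB+p_3\end{pmatrix},\qquad
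V=\begin{pmatrix}qB+p_2\\ qA-p_4\end{pmatrix},
\]
where $q$ multiplies entrywise. The system $\tau+U(qx)\leq V(qx)$
is~\eqref{sdef} with $qt=\tau-(p_1+p_2-p_3-p_4)/2$. So $\rho(U,V)$ determines
$s(\lambda)$, and the weights are at most $2M\nu^2+1\leq3M\nu^2$.
\end{proof}

The table lists every case of~\cite[Theorems 7 and 8]{GS}. There
$\kappa=\min(2m,n)\geq\nu$ and $\Delta=\max(\overline{C},-\underline{C})\geq W/2$. The
factors $|L|$, $\Delta$ and $W$ are to be read as $1$ when they vanish.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ll|ll}
 & \multicolumn{2}{c|}{In \cite{GS}} & \multicolumn{2}{c}{Here}\\
 & calls & weights & calls & weights\\ \hline
Spectrum, general & $O(M\kappa^3)$ & $2\kappa(M+2M\kappa)$ & $O(M\nu^2)$ & $6M\nu$\\
Spectrum, no $-\infty$ columns & $O(|L|\kappa^2)$ & $6M\kappa$ & $O(|L|\nu^2)$ & $6M\nu$\\
$s$, general & $O(\Delta\kappa^6)$ & $\kappa^2(M+4M\kappa^2)$ & $O(W\nu^4)$ & $3M\nu^2$\\
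$s$, no $-\infty$ columns & $O(\Delta\kappa^5)$ & $\kappa^2(M+4M\kappa)$ & $O(W\nu^4)$ & $3M\nu^2$\\
$s$, finite entries & $O(W\kappa^4)$ & $3M\kappa^2$ & $O(W\nu^4)$ & $3M\nu^2$
\end{tabular}
\end{center}

The powers of $\kappa$ are saved by bounding the numerators of the candidate
fractions directly. This count could also be made in the setting of~\cite{GS}.

\begin{example}
Both bounds in the definition of $F$ are attained. Take $m=n$ and read indices
modulo $n$. Entries not mentioned are $-\infty$. If $b_{ii}=0$ for all $i$, and the
entries $a_{i,i+1}$ are $0$ except for one equal to $1$, then the only eigenvalue is
$1/n$. Next let $n=2r-1$. Put $a_{i,i+1}=M$, $b_{ii}=-M$ for $i\leq r$, and
$a_{ii}=-M$, $b_{i,i+1}=M$ for $i>r$. An eigenvector must be finite, with
$x_{i+1}-x_i=\lambda-2M$ for $i\leq r$ and $x_{i+1}-x_i=-\lambda-2M$ for $i>r$.
Summing shows that the only eigenvalue is $2Mn$.
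\end{example}

\section{Conclusions}

The pseudo-polynomial computation of the spectrum rests on a local fact: an
eigenvector follows a small change of $\lambda$ unless a cycle of maximal terms
prevents it. One cycle bounds both the denominator and the size of an end of a
spectral interval, so matrices with infinite entries and unbounded spectra need
no separate treatment. The same fact, applied to a best approximate solution,
gives the affine pieces of the spectral function.

\end{document}
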